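\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\tors}{\mathcal{T}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{\bf Monomial group actions, homogeneous spaces, and the universal torsors of blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use monomial actions of Weyl groups to embed universal torsors in cones over flag varieties. This extends Batyrev's conjecture on Del Pezzo surfaces to all of Mukai's blow-ups with finitely generated Cox ring, solving a problem of B. Sturmfels and M. Velasco. It also extends it to blow-ups of the plane at arbitrarily many very general points, where the group is of Kac--Moody type. Finally, we prove the conjecture of Sturmfels and Velasco that two translates of the spinor ideal present the Cox ring of the blow-up of $\PP^{n-3}$ at $n$ points.
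\end{abstract}

\section{Introduction}

The exceptional curves on a Del Pezzo surface correspond to the extremal weights of a fundamental representation $V$ of a simple group $G$. Around 1990 Batyrev proposed a geometric explanation. He conjectured that the universal torsor of the surface embeds in the cone over $G/P\subset\PP(V)$ in such a way that:
\begin{enumerate}
\item The embedding is equivariant for the N\'eron--Severi torus;
\item The coordinate hyperplanes of extremal weight cut out the exceptional curves.
\end{enumerate}
This was proved by Skorobogatov~\cite{Sk} in degree five, by Popov~\cite{Po} in degree four, by Derenthal~\cite{De} in degrees three and two, and by Serganova and Skorobogatov~\cite{SS1,SS3} in every degree (see also Zhgoon~\cite{Zh}).

The statement makes sense for a much larger class of varieties. Mukai~\cite{Mu} attached a blow-up $X_{a,b,c}$ of a product of projective spaces to each T-shaped Dynkin diagram. Castravet and Tevelev~\cite{CT} showed that its Cox ring is finitely generated exactly when the diagram is of finite type. Sturmfels and Velasco~\cite{SV} embedded the torsor of the blow-up of $\PP^{n-3}$ at $n$ points in a spinor variety, and asked for the relation between the remaining $X_{a,b,c}$ and homogeneous spaces. They also conjectured that their Cox ring is presented by two torus translates of the spinor ideal, and checked this by computer for $n\le 8$. The cases $n\ge 9$ are recorded as open in~\cite{St}.

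\medskip
In this paper we prove Batyrev's statement for every $X_{a,b,c}$ of finite type and for the blow-up of $\PP^2$ at any number $n\geq 5$ of very general points (Theorem~\ref{thm:main}). For $n\ge9$ the Cox ring is not finitely generated and $G$ is the Kac--Moody group of type $E_n$. We also prove the conjecture on two translates (Theorem~\ref{thm:SV}).

\medskip
Our method comes from the monomial group actions of Stillman, Testa and Velasco~\cite{STV}. They observed that the Weyl group does not preserve the relations of a Cox ring, because it moves the blown up points, but that for general points it does preserve their supports. We apply this idea to maps from the torsor to the cone. It is easy to write down a map with three nonzero coordinates. We show that it deforms to a map whose support is invariant under the Weyl group, and then every extremal coordinate is nonzero. In higher dimensions the same symmetry removes the obstructions to the deformation. No generators of the Cox ring are needed.

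\medskip
The sections are arranged as follows:
\begin{itemize}
\item Section 2 recalls Mukai's blow-ups and their Weyl groups.
\item Section 3 collects the facts that we need on Cox rings and universal torsors.
\item In Section 4 we describe the cone and its standard charts.
\item In Section 5 we give a criterion for the Weyl group to act monomially on a map to the cone.
\item In Section 6 we verify the criterion for surfaces and in finite type, and deduce the embeddings.
\item Section 7 contains the proof of the conjecture of Sturmfels and Velasco.
\end{itemize}

\section{Mukai's blow-ups}

We work over $\C$. Let $a,b,c\ge2$ be integers with $(a,c)\ne(2,2)$, and put $n=b+c$. (For $b=1$ the Cox ring is the coordinate ring of a Grassmannian \cite[Remark 3.9]{CT}, so there is nothing to prove.)

\begin{definition}
The variety $X=X_{a,b,c}(p)$ is the blow-up of $(\PP^{c-1})^{a-1}$ at a configuration $p=(p_1,\dots,p_n)$ of $n$ points.
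\end{definition}

The Picard group $\Lambda$ has a basis consisting of the hyperplane classes $H_1,\dots,H_{a-1}$ and the exceptional divisors $E_1,\dots,E_n$. It carries the nondegenerate form
\[(H_k,H_l)=c-1-\delta_{kl},\qquad (E_i,E_j)=-\delta_{ij},\qquad (H_k,E_i)=0.\]
The classes
\[\alpha_0=H_1-E_1-\dots-E_c,\qquad \alpha_i=E_i-E_{i+1}\ \ (1\le i<n),\qquad H_{k+1}-H_k\]
have square $-2$ and are the simple roots of the diagram $T_{a,b,c}$. The reflections $\lambda\mapsto\lambda+(\lambda,\alpha)\alpha$ in these roots generate the Weyl group $W$. We say that $X$ is of {\it finite type} if $W$ is finite, that is, if $\frac1a+\frac1b+\frac1c>1$.

The varieties $X_{2,b,3}$ are the blow-ups of the plane. Up to small modification, the varieties of finite type other than Del Pezzo surfaces and the $X_{2,2,c}$ are those in the following table (see~\cite{LP}).
\begin{center}
\begin{tabular}{l|c|c|c}
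Variety & Root system & $\dim V$ & Extremal weights\\
\hline\hline
$X_{2,3,4}=\Bl_7\PP^3$ & $E_7$ & $133$ & $126$\\
$X_{2,3,5}=\Bl_8\PP^4$ & $E_8$ & $3875$ & $2160$\\
$X_{3,2,3}=\Bl_5(\PP^2)^2$ & $E_6$ & $78$ & $72$\\
$X_{3,2,4}=\Bl_6(\PP^3)^2$ & $E_7$ & $912$ & $576$\\
$X_{3,2,5}=\Bl_7(\PP^4)^2$ & $E_8$ & $147250$ & $17280$\\
\hline
\end{tabular}
\end{center}

\subsection{Symmetries}

Permutations and Cremona transformations realize $W$ geometrically.

\begin{theorem}[\cite{Mu}; see also \cite{DO,CT}]\label{thm:mukai}
Each $w\in W$ induces a birational transformation $p\mapsto p^w$ of the space of configurations modulo projective equivalence. For general $p$ there is a birational map $X(p)\dashrightarrow X(p^w)$ which is an isomorphism in codimension one and takes the class $w\lambda$ to the class $\lambda$.
\end{theorem}

Consequently, countably many dense open conditions can be imposed on $p$ and on all the $p^w$ at once. From now on $p$ is {\it very general} in this sense. In finite type only finitely many conditions are needed.

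\begin{definition}
A $(-1)$-class is an element of the orbit $W\cdot E_n$. An edge is a $W$-translate of $\varepsilon_0=\{E_n,E_{n-1}\}$. A triangle is a $W$-translate of $\{E_n,E_{n-1},E_{n-2}\}$.
\end{definition}

Any two elements of a triangle form an edge. The simple reflections in roots other than $\alpha_{n-1}$ and $\alpha_{n-2}$ fix both $E_n$ and $E_{n-1}$. If $\beta$ is a combination of simple roots, then $(\beta,E_n)$ is the coefficient of $\alpha_{n-1}$ and $(\beta,E_n+E_{n-1})$ is the coefficient of $\alpha_{n-2}$.

\section{Cox rings and universal torsors}

\begin{definition}
The Cox ring of $X$ is $R=\bigoplus_{\lambda\in\Lambda}H^0(X,\lambda)$. The universal torsor is $\tors=\Spec_X\bigoplus_\lambda\mathcal O_X(\lambda)$. It is a torsor under the torus $T=\Spec\C[\Lambda]$.
\end{definition}

Theorem~\ref{thm:mukai} gives ring isomorphisms $R(p)\cong R(p^w)$ taking degree $w\lambda$ to degree $\lambda$. Applied to the classes $E_n$ and $E_1-E_2$, they show that:
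\begin{itemize}
\item For each $(-1)$-class $e$ the space $R_e$ is spanned by one section $\sigma_e$, which defines a prime divisor $D_e$.
\item $R_\beta=0$ for every real root $\beta$.
\end{itemize}
Inverting some of the $\sigma_e$ amounts to allowing poles along the corresponding divisors. Hence the intersection of two such localizations is the localization at their common sections.

\begin{lemma}\label{lem:embed}
Finitely many of the sections $\sigma_e$ define a locally closed embedding of $\tors$ in an affine space.
\end{lemma}
\begin{proof}
Let $R^0\subset R$ be generated by the $\sigma_{E_i}$ and the sections of the $(-1)$-classes $H_k-\sum_{i\in I}E_i$ with $|I|=c-1$. The points are in linear general position in each factor, so $R^0$ contains every $R_{H_k}$ and every $R_{H_k-E_i}$. We show that $\tors\to\Spec R^0$ is an open embedding.

Given $x\in X$, choose $i$ such that $x\notin E_j$ for $j\ne i$. Choose linear forms $\ell_k\in R_{H_k}$ and, for each $j\ne i$, a linear form $m_j$ on one of the factors which vanishes at $p_j$. We may assume that none of these forms vanishes at $p_i$ or at the image of $x$. Choose also $y$ in some $R_{H_k-E_i}$ with $y(x)\neq0$, and put $g=y\prod\ell_k\prod m_j$.

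The locus $g\ne0$ contains $x$ and is a standard affine chart of the blow-up of an affine variety at $p_i$. Its coordinate ring is generated by ratios of the sections above and of elements of the $R_{H_l}$ and $R_{H_l-E_i}$, so it lies in $R^0[1/g]$. Moreover $y$, the $\ell_k$ and the $\sigma_{E_j}$ with $j\ne i$ are units of $R^0[1/g]$, and their degrees generate $\Lambda$. Thus $R^0[1/g]=R[1/g]$, and this is the coordinate ring of the part of $\tors$ over the chart.
\end{proof}

\section{Cones over homogeneous spaces}

Let $\g$ be the Kac--Moody algebra with the simple roots above and Cartan subalgebra ${\rm Hom}(\Lambda,\C)$; see~\cite{Kac}. Its invariant form induces $-(\ ,\ )$ on $\Lambda$. In finite type $\g$ is a simple Lie algebra plus a one dimensional center.

Let $V$ be the irreducible integrable module with lowest weight $E_n$. Its weights lie in $\Lambda$, so $T$ acts on $V$. Its extremal weights are the $(-1)$-classes $e$, and we fix a basis vector $x_e$ of each line $V_e$. Let $V^{(2)}\subset V\otimes V$ be the submodule generated by $x_{E_n}\otimes x_{E_n}$.

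\begin{definition}
The cone $\cone\subset\prod_\lambda V_\lambda$ is defined by the quadratic equations $v\otimes v\in\prod_\mu V^{(2)}_\mu$. For a $\Lambda$-graded algebra $S$ we put $V\pt S=\prod_\lambda V_\lambda\otimes S_\lambda$, and we let $\cone\pt S\subset V\pt S$ be the set of solutions of these equations.
\end{definition}

In finite type $\cone$ is the affine cone over $G/P$, by a theorem of Kostant. In general these are the equations of Peterson and Kac~\cite{PK}, imposed on the completion of $V$. The elements of $\cone\pt S$ are the $T$-equivariant morphisms $\Spec S\to\cone$. For $v\in V\pt S$ we write its component of extremal weight $e$ as $v_ex_e$, with $v_e\in S_e$.

A set $\Psi$ of positive roots which is closed under addition determines a group $\exp\bigl(\prod_{\beta\in\Psi}\g_\beta\otimes S_\beta\bigr)$. This group acts on $V\pt S$ and preserves $\cone\pt S$, because only finitely many terms contribute to each weight. The same holds for $W$-translates of $\Psi$. We let $N_e\pt S$ be the group of the roots with $(\beta,e)>0$. For $e=E_n$, the filtration by $(\beta,e)$ is the one used in~\cite{SS1,SS3}.

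The following description of the big cell is standard. We include the proof because we need it over rings.

\begin{lemma}\label{lem:cell}
If $v\in\cone\pt S$ and $v_e$ is a unit, then $v=u\cdot v_ex_e$ for a unique $u\in N_e\pt S$.
\end{lemma}
\begin{proof}
We may assume $e=E_n$. Every other weight of $V$ has the form $e+\beta$ with $(\beta,e)>0$. The operator $\Omega=\sum u_i\otimes u^i$, formed from dual bases of $\g$, commutes with $\g$ on $V\otimes V$. It fixes $x_e\otimes x_e$, so $\Omega(v\otimes v)=v\otimes v$.

Suppose that $v\ne v_ex_e$. Let $y$ be a nonzero component of $v$ of weight $e+\beta$, where $\beta\neq0$ has minimal height. In weight $2e+\beta$ the tensor $v\otimes v$ equals $v_e(x_e\otimes y+y\otimes x_e)$. Comparing the components in $x_e\otimes V_{e+\beta}$ gives $(\beta,e)\,y\in\g_\beta x_e\otimes S$. Hence an element of $N_e\pt S$ removes all the components of this height. Existence follows by induction on the height.

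If $\exp Y$ fixes $x_e$, then $Yx_e=0$. For $(\beta,e)>0$ and $0\ne Y\in\g_\beta$, choose $Y'\in\g_{-\beta}$ which pairs nontrivially with $Y$. Then $Y'Yx_e=[Y',Y]x_e\ne0$. This proves uniqueness.
\end{proof}

\section{Monomial actions on maps to the cone}

\begin{definition}
A Pl\"ucker vector is an element of $M=\cone\pt R$. For $v\in V\pt R$ define $t_e(v)\in\C$ by $v_e=t_e(v)\sigma_e$. The support of $v$ is the set of $(-1)$-classes with $t_e(v)\ne0$. We say that $W$ acts monomially on $v$ if this set is nonempty and $W$-invariant.
\end{definition}

Since $W$ is transitive on $(-1)$-classes, it acts monomially on $v$ exactly when all the $t_e(v)$ are nonzero.

\medskip
\noindent{\bf Example.} Let $\{e,e',e''\}$ be a triangle. The vectors $x_e,x_{e'},x_{e''}$ span the standard representation of a subalgebra $\mathfrak{sl}_3\subset\g$. Its symmetric square is irreducible, and so lies in $V^{(2)}$. Therefore
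\[\sigma_ex_e+\sigma_{e'}x_{e'}+\sigma_{e''}x_{e''}\]
is a Pl\"ucker vector supported on the triangle. The sum of any two of its terms is also a Pl\"ucker vector.

\medskip
For an edge $\varepsilon$ let $M_\varepsilon$ be the set of Pl\"ucker vectors whose support contains $\varepsilon$. The next lemma is the counterpart of the way in which Cox ideals are transported in \cite[Section 5]{STV}.

\begin{lemma}\label{lem:transport}
For $w\in W$ there is a linear isomorphism $V\pt{R(p)}\to V\pt{R(p^w)}$ which permutes the weights by $w^{-1}$ and takes $M_{w\varepsilon}(p)$ onto $M_\varepsilon(p^w)$.
\end{lemma}
\begin{proof}
Since $V$ is integrable, $w^{-1}$ lifts to an automorphism of $V$ whose tensor square preserves $V^{(2)}$. Tensor it with the isomorphism $R(p)\cong R(p^w)$.
\end{proof}

The space $V\pt R$ is a countable product of finite dimensional spaces. Let $\mathcal P$ be the polynomial ring in its coordinates. We call a subset {\it irreducible} if its ideal in $\mathcal P$ is prime.

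\begin{theorem}\label{thm:criterion}
If $M_{\varepsilon_0}(p)$ is irreducible for all very general $p$, then there is a Pl\"ucker vector on which $W$ acts monomially.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:transport} the ideal $I_\varepsilon$ of $M_\varepsilon$ is prime for every edge $\varepsilon$. Suppose that two edges $\varepsilon,\varepsilon'$ lie in a triangle, and let $t$ be the product of the three functions $t_e$ of that triangle. By the example, $t\notin I_\varepsilon$. If $\varphi\in I_{\varepsilon'}$, then $t\varphi$ vanishes on $M$, so $\varphi\in I_\varepsilon$. By symmetry $I_\varepsilon=I_{\varepsilon'}$.

For $w\in W$ and a simple reflection $s$, the edges $w\varepsilon_0$ and $ws\varepsilon_0$ are equal unless $s$ is the reflection in $\alpha_{n-2}$. In that case they lie in a triangle. Hence $I=I_\varepsilon$ does not depend on $\varepsilon$. Every $(-1)$-class belongs to an edge, so no $t_e$ lies in $I$.

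Invert all the $t_e$ in the domain $\mathcal P/I$. The result is a nonzero algebra of countable dimension over $\C$, so its residue field at a maximal ideal is $\C$. The corresponding point satisfies the equations of $M$ and has all $t_e\ne0$.
\end{proof}

\section{The embeddings of universal torsors}

We now verify the hypothesis of Theorem~\ref{thm:criterion}. Given an edge $\{e,e'\}$ and nonzero sections $\sigma\in R_e$, $\sigma'\in R_{e'}$, put
\[A=R[1/\sigma],\qquad A'=R[1/\sigma'],\qquad A''=R[1/\sigma\sigma'].\]
Then $A\cap A'=R$. The torus $T$ acts on $M$, and the characters $e,e'$ are independent. Thus $M_{\{e,e'\}}=T\cdot Z$, where
\[Z=\{v\in M:\ v_e=\sigma,\ v_{e'}=\sigma'\}.\]
It is therefore enough to show that any two points of $Z$ lie on a family in $Z$ whose coordinates are polynomials in finitely many parameters.

\subsection{The surfaces $X_{2,b,3}$}

Here $X$ is the blow-up of $\PP^2$ at $n\geq5$ points, and we write $H=H_1$. The following vanishing is of the kind proved by Harbourne~\cite{Ha}, and we use his specialization to a cubic.

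\begin{lemma}\label{lem:H1}
For very general $p$ and every positive root $\beta$ we have $H^1(X,\beta)=0$.
\end{lemma}
\begin{proof}
For surfaces the maps in Theorem~\ref{thm:mukai} are isomorphisms, so we may replace $\beta$ by a $W$-conjugate. A real root is conjugate to $E_1-E_2$, which has $h^0=h^2=\chi=0$. A positive imaginary root is conjugate to a positive root which pairs nonnegatively with all simple roots \cite[Proposition 5.2]{Kac}. Such a root is orthogonal to the canonical class, so it is a class $D=dH-\sum m_iE_i$ with
\[m_1\ge\dots\ge m_n\ge0,\qquad d\ge m_1+m_2+m_3,\qquad 3d\ge\textstyle\sum m_i.\]
By semicontinuity it suffices to prove $H^1(D)=0$ for all classes satisfying these inequalities when the $p_i$ are very general points of a smooth cubic $C$.

We use induction on $d$. Let $k$ be the number of nonzero $m_i$. We may compute on the blow-up of the first $k$ points. Put $C_j=3H-E_1-\dots-E_j$. If $k\le8$, the surface is Del Pezzo and $D$ is a nonnegative combination of the nef classes $H$, $H-E_1$, $2H-E_1-E_2$ and $C_3,\dots,C_k$. Kodaira vanishing then applies.

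If $k\ge9$, the class $D-C_k$ satisfies the same inequalities, so $H^1(D-C_k)=0$. The restriction of $D$ to the strict transform of $C$, which has class $C_k$, is nontrivial and of nonnegative degree. Its $H^1$ vanishes, and hence so does $H^1(D)$.
\end{proof}

\begin{lemma}\label{lem:surfaces}
For $X_{2,b,3}$ the set $M_{\varepsilon_0}$ is irreducible.
\end{lemma}
\begin{proof}
Take $e=E_n$, $e'=E_{n-1}$ and $v^\circ=\sigma x_e+\sigma'x_{e'}$. Let $N$ be the group of the positive roots other than $\alpha=e'-e$. This set of roots is invariant under the reflection in $\alpha$, and $N$ does not change the coordinates $v_e$ and $v_{e'}$.

Let $v\in Z$. By Lemma~\ref{lem:cell} we have $v=u\exp(Y)\,\sigma x_e$ with $u\in N\pt A$ and $Y\in\g_\alpha\otimes A_\alpha$. Comparing the coordinates at $e'$ gives $\exp(Y)\,\sigma x_e=v^\circ$. Exchanging $e$ and $e'$, we obtain
\[v=uv^\circ=u'v^\circ,\qquad u\in N\pt A,\quad u'\in N\pt{A'}.\]
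Let $v_0,v_1\in Z$, with corresponding elements $u_i,u_i'$. Then $s_i=u_i^{-1}u_i'$ fixes $v^\circ$, so $\log s_i$ annihilates $v^\circ$. Hence
\[s(t)=\exp\bigl((1-t)\log s_0+t\log s_1\bigr)\in N\pt{A''[t]}\]
also fixes $v^\circ$.

The curves $E_n$ and $E_{n-1}$ are disjoint. The Mayer--Vietoris sequence of their complements and Lemma~\ref{lem:H1} give $A''_\beta=A_\beta+A'_\beta$ for every positive root $\beta$. By induction on the height of the roots we can therefore factor
\[s(t)=u(t)^{-1}u'(t),\qquad u(t)\in N\pt{A[t]},\quad u'(t)\in N\pt{A'[t]}.\]
For $i=0,1$ the element $r_i=u_iu(i)^{-1}=u_i'u'(i)^{-1}$ lies in $N\pt R$. Put $r(t)=\exp((1-t)\log r_0+t\log r_1)$ and
\[v(t)=r(t)u(t)v^\circ=r(t)u'(t)v^\circ.\]
The coefficients of $v(t)$ lie in $A[t]\cap A'[t]=R[t]$. This is a polynomial family in $Z$ with $v(0)=v_0$ and $v(1)=v_1$.
\end{proof}

\subsection{The varieties of finite type}

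In higher dimensions the groups $H^1(X,\beta)$ need not vanish. We show that the classes which obstruct the construction vanish nevertheless, by comparing different edges. We therefore treat all edges simultaneously.

Fix an edge $\{e,e'\}$. Since $e'-e$ is a root of a finite simply laced system,
\begin{equation}\label{eq:diff}
|(\gamma,e)-(\gamma,e')|\le1\qquad\text{for all roots }\gamma\ne\pm(e'-e).
\end{equation}
Define the {\it grade} by $\gr(\gamma)=(\gamma,e+e')$, and let $U_m$ be the group of the roots of grade at least $m$. By~\eqref{eq:diff}, the roots of $U=U_2$ are those which pair positively with both $e$ and $e'$. A weight $\lambda$ of $V$ has $\gr(\lambda-e)\ge0$, with equality only for $\lambda=e,e'$. We fix root vectors $X_\gamma$ and write an element $g$ of one of these groups as $\exp(\sum g_\gamma X_\gamma)$.

Let $L$ be the set of $(-1)$-classes orthogonal to $e$ and $e'$. For an $R$-algebra $S$ and a tuple $q=(q_f)_{f\in L}$ of elements of $S_0$, put
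\[Z_q\pt S=\{v\in\cone\pt S:\ v_e=\sigma,\ v_{e'}=\sigma',\ v_f=q_f\sigma_f\text{ for }f\in L\}.\]

\begin{lemma}\label{lem:torsor}
If $\sigma$ or $\sigma'$ is a unit of $S$, then $Z_q\pt S$ is nonempty and $U\pt S$ acts simply transitively on it.
\end{lemma}
\begin{proof}
Assume that $\sigma$ is a unit. By~\eqref{eq:diff}, the roots of $N_e$ outside $U$ are $e'-e$ and the $f-e$ with $f\in L$. Each of them pairs to $1$ with $e$. Thus $U$ contains the commutator subgroup of $N_e$. Up to nonzero constants, the coordinates of $u\cdot\sigma x_e$ at $e'$ and at $f\in L$ are $\sigma u_{e'-e}$ and $\sigma u_{f-e}$. Prescribing them amounts to prescribing the coset of $u$ modulo $U\pt S$. Now apply Lemma~\ref{lem:cell}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\beta$ be a root with $1\le(\beta,e)\le(\beta,e')$. There is a triangle $\{e,e',e''\}$ with $(\beta,e'')=(\beta,e')-1$.
\end{lemma}
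\begin{proof}
We may assume that $e=E_n$ and $e'=E_{n-1}$, so that $\beta$ is positive. We may also assume that $\beta$ has minimal height in its orbit under the simple reflections which fix $e$ and $e'$. Then $\beta$ pairs nonnegatively with the corresponding simple roots. By hypothesis it also pairs nonnegatively with $\alpha_{n-1}$. Since $(\beta,\beta)<0$, we must have $(\beta,\alpha_{n-2})<0$. Take $e''=E_{n-2}$ and apply~\eqref{eq:diff} to the edge $\{e',e''\}$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let the $q_f$ be indeterminates. For every $m\ge2$, every edge and every choice of $\sigma,\sigma'$, there are $v\in Z_q\pt{A[q]}$ and $v'\in Z_q\pt{A'[q]}$ such that $v'=gv$ with $g\in U_m\pt{A''[q]}$.
\end{lemma}
\begin{proof}
The case $m=2$ is Lemma~\ref{lem:torsor}. Assume the statement for $m$ and all edges. It suffices to show, for each root $\beta$ of grade $m$, that
\begin{equation}\label{eq:split}
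g_\beta\in A_\beta[q]+A'_\beta[q].
\end{equation}
Indeed, if $g_\beta=h_\beta+h'_\beta$, then replacing $v$ by $\exp(\sum h_\beta X_\beta)v$ and $v'$ by $\exp(-\sum h'_\beta X_\beta)v'$ replaces $g$ by an element of $U_{m+1}$.

The class of $g_\beta$ in $A''_\beta/(A_\beta+A'_\beta)$ is a polynomial in $q$. We may therefore check~\eqref{eq:split} after specializing $q$ to a tuple of nonzero complex numbers. By symmetry we may assume $(\beta,e)\le(\beta,e')$. There are two cases.

\smallskip
{\it Case 1: $(\beta,e)=1$.} Then $f=e+\beta$ is a $(-1)$-class with $(f,e)=0$. Since $\gr(f-e)=m$, only the components of $v$ at $e$ and $e'$ can contribute to $(gv-v)_f$. The second does not contribute, because $f-e'$ is orthogonal to $e$ and so is not a root of $U$. Hence $\sigma g_\beta$ is a nonzero constant times $v'_f-v_f$.

By Theorem~\ref{thm:mukai} we may assume that $e=E_n$ and $e'=E_{n-1}$. The section $v'_f$ is then regular near the projective space $E_n$, on which the line bundle $f$ is trivial. The section $\sigma_f$ does not vanish on $E_n$, since $R_\beta=0$. Thus $v'_f-\kappa\sigma_f\in\sigma A'$ for some $\kappa\in\C$, and
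\[\frac{v'_f-v_f}{\sigma}=\frac{\kappa\sigma_f-v_f}{\sigma}+\frac{v'_f-\kappa\sigma_f}{\sigma}\in A_\beta+A'_\beta.\]

\smallskip
{\it Case 2: $(\beta,e)\ge2$.} Then $m\ge4$. Choose $e''\in L$ as in Lemma~\ref{lem:lower} and put $\sigma''=q_{e''}\sigma_{e''}\neq 0$. We use a tilde for the objects attached to the edge $\{e,e''\}$ and the sections $\sigma,\sigma''$. Note that $\widetilde{\gr}(\beta)=m-1$.

A root $\gamma$ with $(\gamma,e)=1$ has grade at most $3$, which is less than $m$. So $v$ and $v'$ have the same coordinate at $e+\gamma$, and this coordinate lies in $A\cap A'=R$. In particular there is a tuple of constants $\tilde q$ with
\[v\in\tilde Z_{\tilde q}\pt A,\qquad v'\in\tilde Z_{\tilde q}\pt B,\qquad\text{where }B=R[1/\sigma'\sigma''].\]
The induction hypothesis for the new edge gives $\tilde v\in\tilde Z_{\tilde q}\pt A$ and $\tilde v'\in\tilde Z_{\tilde q}\pt{R[1/\sigma'']}$ such that $\tilde v'=\tilde g\tilde v$ with $\tilde g\in\tilde U_m$. By Lemma~\ref{lem:torsor},
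\[\tilde v=hv,\quad h\in\tilde U\pt A,\qquad\qquad \tilde v'=kv',\quad k\in\tilde U\pt B.\]
By~\eqref{eq:diff}, a root of $U_m$ pairs to at least $2$ with $e$ and $e'$, hence positively with $e''$. So $g\in\tilde U$. As $\tilde U$ acts freely, we get
\begin{equation}\label{eq:square}
kg=\tilde gh.
\end{equation}

Both $\gr$ and $\widetilde{\gr}$ are positive on the roots of $\tilde U$, by~\eqref{eq:diff} for the edge $\{e',e''\}$. The roots of $\tilde U$ on which $\gr\ge m$ or $\widetilde{\gr}\ge m$ therefore define a normal subgroup $\Gamma$, which contains $g$ and $\tilde g$. By~\eqref{eq:square}, for each root $\gamma$ outside $\Gamma$ we have $h_\gamma=k_\gamma\in A_\gamma\cap B_\gamma=R_\gamma=0$. Thus $h$ and $k$ also lie in $\Gamma$.

A sum of two or more roots of $\Gamma$ has $\gr>m$ or $\widetilde{\gr}>m$, so it is not $\beta$. Taking the $\beta$-component of~\eqref{eq:square}, and using $\tilde g_\beta=0$, we obtain $g_\beta=h_\beta-k_\beta$. Here $h_\beta\in A$, and $k_\beta=h_\beta-g_\beta\in B\cap A''=A'$. This proves~\eqref{eq:split}.
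\end{proof}

\begin{lemma}\label{lem:finite}
In finite type $Z$ is an affine space with coordinates $t_f$, $f\in L$. In particular $M_{\varepsilon_0}$ is irreducible.
\end{lemma}
\begin{proof}
For large $m$ the group $U_m$ is trivial, so Lemma~\ref{lem:descent} gives an element $v=v'$ of $Z_q\pt{R[q]}$. Every point of $Z$ lies in $Z_q\pt R$ for some $q\in\C^L$. Two points with the same $q$ differ by an element of $U\pt A\cap U\pt{A'}=U\pt R$. This group is trivial, because no root is effective.
\end{proof}

\subsection{Batyrev's conjecture}

\begin{theorem}\label{thm:main}
Let $X=X_{a,b,c}(p)$ with $p$ very general. Assume that $X$ is of finite type, or that $X$ is a blow-up of $\PP^2$. Then there is a $T$-equivariant morphism $\Spec R\to\cone$ such that:
\begin{enumerate}
\item It induces a locally closed embedding of the universal torsor $\tors$ in $\cone$;
\item For every $(-1)$-class $e$, the coordinate of weight $e$ pulls back to a nonzero multiple of $\sigma_e$. Its zero locus on $\tors$ is the inverse image of $D_e$.
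\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:criterion} and Lemmas~\ref{lem:surfaces} and~\ref{lem:finite} give a Pl\"ucker vector on which $W$ acts monomially. It defines an equivariant morphism satisfying (2). By Lemma~\ref{lem:embed}, the composition of $\tors\to\cone$ with the projection to finitely many extremal coordinates is a locally closed embedding. This implies (1).
\end{proof}

\begin{cor}
The universal torsors of the five varieties in the table of Section 2 embed in the cones over the corresponding homogeneous spaces of $E_6$, $E_7$ and $E_8$. The universal torsor of the blow-up of $\PP^2$ at nine very general points embeds in the cone of the basic representation of affine $E_8$. In each case the extremal coordinates cut out the divisors $D_e$.
\end{cor}

\begin{remark}
If the $\sigma_e$ generate $R$, the morphism in Theorem~\ref{thm:main} is a closed embedding of $\Spec R$. We do not claim this in the other cases. We also leave open the varieties of infinite type and dimension at least three, where imaginary roots may give further obstructions.
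\end{remark}

\section{Two translates of the spinor variety}

In this section $X=X_{2,2,n-2}$ is the blow-up of $\PP^{n-3}$ at $n\ge5$ points, and $\cone$ is the cone over the spinor variety. We first recall the description of $R$ in \cite[Sections 3--5]{SV}.

Let $p_1,\dots,p_n\in\C$ now denote the Gale dual points. For $y\in\C^n$ and a subset $B\subset\{1,\dots,n\}$ of size $2s$, let $\Psi_B(y)$ be the determinant with rows
\[(1,p_i,\dots,p_i^{s-1},\,y_i,y_ip_i,\dots,y_ip_i^{s-1}),\qquad i\in B.\]
It is a nonzero polynomial in $y$, as one sees by taking $y_i=p_i^s$. Grade the polynomial ring $\C[z_B:|B|\text{ even}]$ by $\deg z_B=(1,\mathbf 1_B)\in\mathbb Z\times\mathbb Z^n$. Then $R=\C[z]/I$, where $I$ is spanned by the homogeneous relations among the $\Psi_B$. For generic $p$, Sturmfels and Xu \cite[Section 7]{SX} proved that $I$ is generated by quadrics.

Let $P_B(x,y)$ be the principal Pfaffians of the skew-symmetric matrix with entries $(x_i-x_j)(y_i-y_j)/(p_i-p_j)$. An identity of Okada (\cite{Ok}, \cite[Theorem 3.1]{SV}) states that
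\begin{equation}\label{eq:okada}
P_B(x,y)=\kappa_B\Psi_B(x)\Psi_B(y),\qquad \kappa_B=\pm\prod_{i<j\in B}(p_i-p_j)^{-1}.
\end{equation}
The spinor ideal consists of the homogeneous relations among the principal Pfaffians of a generic skew-symmetric matrix.

\begin{definition}
If all $\Psi_B(y)$ are nonzero, the translate $J_y$ is the image of the spinor ideal under the substitution $z_B\mapsto\kappa_B\Psi_B(y)z_B$.
\end{definition}

By~\eqref{eq:okada} we have $J_y\subset I$. Up to a common rescaling of the variables, these are the translates of \cite[Theorem 1.1]{SV}.

The degree of a monomial $z_Bz_{B'}$ is determined by $F=B\cap B'$ and $Q=B\triangle B'$. Fix such a degree $D$, with $Q=\{i_1<\dots<i_{2m}\}$ and $m\ge1$. We consider functions on the sets $B$ with $F\subset B\subset F\cup Q$. Put $B^*=B\triangle Q$, and define the operators
\[(\phi_kw)(B)=w(B\triangle\{i_k\}),\qquad \partial=\sum_{k=1}^{2m}(-1)^k\phi_k.\]
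Divide $Q$ into the pairs $\{i_{2j-1},i_{2j}\}$. Let $\pi(B)$ be the set of those $j$ for which $B$ contains exactly one element of the $j$th pair.

\begin{lemma}\label{lem:operators}
Let $\gamma(B)=\prod_{j\in\pi(B)}\lambda_j$, with $\lambda_1,\dots,\lambda_m\in\C^*$ general. The functions $w$ supported on even sets which satisfy $\partial w=\partial(\gamma w)=0$ form a space of dimension $2^{m-1}$.
\end{lemma}
\begin{proof}
The involutions $\tau_j=\phi_{2j-1}\phi_{2j}$ preserve parity and commute with each other, with $\partial$ and with $\gamma$. We may therefore assume that $w$ is a joint eigenvector. Let $\Theta$ be the set of $j$ with $\tau_jw=-w$. On this eigenspace $\partial=2\sum_{j\in\Theta}\phi_{2j}$.

If $\Theta$ is empty, both equations hold. In this case $w$ is any function of $\pi(B)$ supported where $|\pi(B)|\equiv|F|\pmod 2$. Such functions form a space of dimension $2^{m-1}$.

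Suppose that $\Theta$ is nonempty. Let $\zeta_j(B)$ be $-1$ if $j\in\pi(B)$ and $1$ otherwise. Then $\gamma^{-1}\phi_{2j}\gamma=\lambda_j^{\zeta_j}\phi_{2j}$. The involution $\phi_{2j}$ anticommutes with $\zeta_j$ and commutes with the other $\zeta_l$. Hence, on the eigenspace,
\[[\partial,\gamma^{-1}\partial\gamma]=4\sum_{j\in\Theta}(\lambda_j^{-1}-\lambda_j)\zeta_j.\]
This commutator annihilates $w$. For general $\lambda_j$ it is multiplication by a function with no zeros, so $w=0$.
\end{proof}

\begin{lemma}\label{lem:quadrics}
For general $p,y,y'$ we have $(J_y+J_{y'})_D=I_D$.
\end{lemma}
\begin{proof}
For each odd set $C$ with $F\subset C\subset F\cup Q$, the spinor ideal contains the quadric (see~\cite{DW})
\[\sum_{k=1}^{2m}(-1)^kz_{C\triangle\{i_k\}}\,z_{C^*\triangle\{i_k\}}.\]
Let $\varphi$ be a linear form on $\C[z]_D$ which vanishes on $(J_y+J_{y'})_D$. On even sets put
\[w(B)=\kappa_B\kappa_{B^*}\Psi_B(y)\Psi_{B^*}(y)\,\varphi(z_Bz_{B^*}),\]
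and extend $w$ by zero. The quadrics above give $\partial w=\partial(\gamma w)=0$, where by~\eqref{eq:okada}
\[\gamma(B)=\frac{P_B(x,y')P_{B^*}(x,y')}{P_B(x,y)P_{B^*}(x,y)}\]
for any $x$ at which the denominator is nonzero.

We now let the two points of each pair collide. For $i=i_{2j-1}$ and $i'=i_{2j}$ set
\[p_{i'}=p_i+t^2,\qquad x_{i'}=x_i+t,\qquad y_{i'}=y_i+td_j,\qquad y'_{i'}=y_i+td'_j.\]
Take the $d_j,d'_j$ and the remaining coordinates of $p,x,y$ to be general, with $y'$ equal to $y$ in the remaining coordinates.

As $t\to0$, the matrix for $(x,y)$ has a finite limit. Its $(i,i')$ entry is $-d_j$, and its rows $i$ and $i'$ agree outside these two columns. Subtracting one row and column from the other shows that a pair contained in $B$ contributes a factor $\pm d_j$ to the Pfaffian. Each pair with $j\notin\pi(B)$ lies in exactly one of $B$ and $B^*$. Therefore
\begin{equation}\label{eq:limit}
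\lim_{t\to0}P_B(x,y)P_{B^*}(x,y)=\pm\rho_{\pi(B)}^{\,2}\prod_{j\notin\pi(B)}d_j.
\end{equation}
Here $\rho_\pi$ is the Pfaffian on the index set $F\cup\{i_{2j-1}:j\in\pi\}$, which is nonzero by~\eqref{eq:okada}. Neither $\rho_\pi$ nor the sign depends on the $d_j$.

It follows that $\gamma$ tends to a constant times the function of Lemma~\ref{lem:operators}, with $\lambda_j=d_j/d'_j$. By semicontinuity,
\[\dim\bigl(\C[z]/(J_y+J_{y'})\bigr)_D\le2^{m-1}\]
for general $p,y,y'$.

On the other hand, as the $d_j$ vary, the functions~\eqref{eq:limit} span a space of dimension $2^{m-1}$, since different sets $\pi$ give different monomials in the $d_j$. So for general $p$ the functions $B\mapsto\Psi_B(y)\Psi_{B^*}(y)$, with $y$ varying, span a space of at least this dimension. They define linear forms vanishing on $I_D$, so $\dim(\C[z]/I)_D\ge2^{m-1}$. Since $J_y+J_{y'}\subset I$, the lemma follows.
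\end{proof}

\begin{theorem}\label{thm:SV}
Let $X$ be the blow-up of $\PP^{n-3}$ at $n\ge5$ generic points. For general $y$ and $y'$ the ideal of relations of its Cox ring is $I=J_y+J_{y'}$.
\end{theorem}
\begin{proof}
The ideal $I$ is generated by quadrics and is zero in the degrees of the monomials $z_B^2$. Apply Lemma~\ref{lem:quadrics} to each of the finitely many other quadratic degrees.
\end{proof}

One translate never suffices, since $\dim\cone=\binom n2+1$ exceeds $\dim R=2n-2$.

\end{document}
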